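# Constant-Time Suffix Array Search and Optimal Dynamic Relative Compression

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a constant number of fingerprints of a pattern suffice to find its suffix array range in a text of length $n$. The search takes $O(1)$ worst-case time for every pattern length. It uses $O(n\log^\epsilon n)$ **bits** beyond the suffix array, its inverse, and fingerprints of the text.

This gives the first linear-space structure for substring concatenation queries in constant time, solving an open problem of Bille, Cording, Gørtz, Skjoldjensen, Vildhøj and Vind. For constant alphabets the whole structure takes $o(n)$ words. It also gives a linear-space, cache-oblivious text index that reports the $occ$ occurrences of a length-$m$ pattern in the optimal $O(1+(m+occ)/B)$ I/Os.

For dynamic relative compression we obtain optimal time in linear space. We also answer the same authors' second question. Their approximation ratio 2 can be lowered to $1+\gamma$, for any constant $\gamma>0$, within their linear-space bounds. Our dependence on $\gamma$ is essentially optimal under the OMv conjecture.

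## 1. Introduction

Let $T[0..n)$ be a text with suffix array $\mathrm{SA}$ and inverse suffix array $\mathrm{ISA}$. For a pattern $P$ of length $m$, let $\mathrm{range}(P)$ be the interval of ranks of the suffixes that start with $P$. This interval gives the number of occurrences of $P$, their positions, and its locus in the suffix tree.

Often $P$ is given implicitly, so there is no need to read it. The basic example is a *substring concatenation query*: given two fragments $x,y$ of $T$ by their endpoints, find an occurrence of $xy$ or report that there is none. We ask how much searching costs once the cost of reading the pattern is removed.

### 1.1 Previous results

**Substring concatenation.** The known bounds are as follows.

| Source | Space (words) | Query time |
|---|---|---|
| Amir, Landau, Lewenstein, Sokol [1] | $O(n\sqrt{\log n})$ | $O(\log\log n)$ |
| Gawrychowski, Lewenstein, Nicholson [11] | $O(n\log n)$ | $O(1)$ |
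| Bille et al. [4] | $O(n\log^\epsilon n)$ | $O(1)$ |
| Bille et al. [4] | $O(n)$ | $O(\log\log n)$ |
| **This paper** | $O(n)$ | $O(1)$ |
| **This paper, constant alphabet** | $O(n/\log^{1-\epsilon}n)$ | $O(1)$ |

Bille et al. [4] asked whether constant time and linear space can be achieved together. This was known for locating a single fragment, which is the weighted ancestor problem in suffix trees [11, 3], and for the related prefix–substring queries [12]. Ganardi and Gawrychowski [10] answer an offline batch of $q$ concatenation queries in $O(q+n/w)$ time, where $w$ is the word size.

**Searching with fingerprints.** Weak prefix search, due to Belazzougui, Boldi, Pagh and Vigna [2], uses $O(\log m)$ fingerprints in linear space. Its constant-time version takes $n^{1+\Omega(1)}$ bits when applied to the suffixes of a text.

**External memory.** With block size $B$ and linear space, the String B-tree [8] and its cache-oblivious counterpart [7] use $O(\log_B n+(m+occ)/B)$ I/Os. Hashing can replace the term $\log_B n$ by $\log m$ [2].

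**Wildcards.** For patterns with $k$ wildcards over an alphabet of size $\sigma$, linear space allows query time $O(m+\sigma^k\log\log n+occ)$ [6]. For constant alphabets, the factor $\log\log n$ was reduced to $o(\log\log\log n)$ using $O(n\log^\epsilon n)$ bits [19]. It was removed in [4] using $O(n\log^\epsilon n)$ words.

**Dynamic relative compression.** A *cover* of a string $S$ writes $S$ as a concatenation of fragments, called *blocks*, of a fixed reference $R$ of length $r$. Let $z$ be the minimum number of blocks. The task is to maintain a small cover under insertions, deletions and replacements of letters, with access to $S[i]$.

Bille et al. [4] maintain a cover of size at most $2z$ with either

- $O(z+r)$ space and $O(\log z/\log\log z+\log\log r)$ time per operation, or
- $O(z+r\log^\epsilon r)$ space and $O(\log z/\log\log z)$ time per operation.

They asked whether the ratio 2 can be improved.

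### 1.2 New results

A *naming* for $T$ is a function $h$ from strings to $O(\log n)$-bit values that is injective on the substrings of $T$. Nothing is assumed about its other values. An *oracle* for a string $X$ returns $|X|$, any letter $X[i]$, and any name $h(X[i..j))$. Karp–Rabin fingerprints provide a naming (Section 5).

**Theorem 1.** Fix $\epsilon\in(0,1]$. For every text $T$ and naming $h$ there is an index of $O(n\log^\epsilon n)$ bits with the following property. Given an oracle for a pattern $P$, a query takes $O(1)$ worst-case time, makes $O(1)$ calls to the oracles for $P$ and $T$, and reads $O(1)$ entries of $\mathrm{ISA}$. If $P$ occurs in $T$, it returns $\mathrm{range}(P)$. The index can be built in $O(n\log n)$ expected time, given a constant-time oracle for $T$.

If $P$ does not occur, the output is arbitrary. One access to $\mathrm{SA}$ and one string equality test detect this case. The next theorem uses no oracles.

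**Theorem 2.** A text can be preprocessed in $O(n\log n)$ expected time into $O(n)$ words supporting the following queries. All answers are exact and all query bounds are worst-case.

- **(a)** Given $k$ fragments of $T$, return the possibly empty range of their concatenation in $O(k)$ time.
- **(b)** Given an explicit pattern, count its occurrences in $O(1+m/B)$ I/Os, and report them in $O(1+(m+occ)/B)$ I/Os, without knowing $B$.
- **(c)** Given a pattern of length $m$ with $k$ wildcards, report its occurrences in $O(m+\sigma^k+occ)$ time.

For constant $\sigma$, the query bounds (a) and (c) are achievable in $O(n\log^\epsilon n)$ bits in total.

**Theorem 3.** Dynamic relative compression can be solved in $O(z+r)$ words with either of the following worst-case guarantees.

- **(a)** The cover has size at most $2z$, and every operation takes $O(\log z/\log\log z)$ time.
- **(b)** For any chosen $\gamma\in(0,1]$, the cover has size at most $(1+\gamma)z$. Access takes $O(\log z/\log\log z)$ time, and edits take $O(\log z/\log\log z+\gamma^{-1}\log\log r)$ time.

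The time in (a) matches the list representation lower bound of Fredman and Saks [9], as discussed in [4]. Theorem 10 below shows that, under the OMv conjecture, the factor $\gamma^{-1}$ in (b) cannot be improved polynomially.

### 1.3 Approach

The constant-time search of [2] is cheap on trees of polylogarithmic depth, provided each answer has only $O(\log\log n)$ bits. This handles short patterns.

A long pattern is split at a sampled text position, called an *anchor*, and its two sides are searched together. Two-sided search goes back to [15], and locally consistent sampling is used in, for example, [17, 20]. We let the anchors become polynomially sparser as the pattern length grows, which pays for a constant-time two-sided search.

Two further ideas are needed.

1. We must find an anchor without reading the pattern. We first retrieve only the residue modulo about $\log^2 n$ of some occurrence of a long prefix. Shifting by this residue gives a string from a family small enough to tabulate (Lemma 6).
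2. Periodic patterns have too many occurrences to anchor. We show that it suffices to anchor their lexicographically first and last occurrences, and that few anchors do this (Lemma 7).

## 2. Preliminaries

We use the word RAM with multiplication and division, with words large enough to hold a position. The alphabet is $[0,\sigma)$, where $2\le\sigma\le n^{O(1)}$. Put $\lambda=\lceil\log_2 n\rceil$ and $b=\lceil\log_2\sigma\rceil$. We assume that $n$ exceeds a sufficiently large constant. Logarithmic expressions in time bounds are read as at least 1.

We use two published tools.

**Retrieval tables** (from minimal perfect hashing [13]). A map from $N$ keys of $O(\lambda)$ bits to $v$-bit values, where $1\le v=O(\lambda)$, can be stored in $O(Nv+\lambda)$ bits and built in $O(N+\lambda)$ expected time. A lookup takes $O(1)$ worst-case time. On a key outside the domain it returns an arbitrary value.

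Some branches of our queries will run on such arbitrary values. We abandon a branch if it leaves the bounds of an array or exceeds the constant time that a valid branch needs.

**Synchronizing sets** (Kempa and Kociumaka [17]). For every positive integer $\tau\le n/2$, one can compute in $O(n)$ time a set $\mathrm{Sync}\subseteq[0,n-2\tau]$ of size $O(n/\tau)$ with two properties.

- *Consistency.* If $T[i..i+2\tau)=T[j..j+2\tau)$, then $i\in\mathrm{Sync}$ if and only if $j\in\mathrm{Sync}$.
- *Density.* For $0\le i\le n-3\tau+1$, the set $\mathrm{Sync}\cap[i,i+\tau)$ is empty if and only if $T[i..i+3\tau-1)$ has a period at most $\tau/3$.

We need a standard consequence.

**Fact.** If $[u,v]\subseteq[0,n-2\tau]$ has at least $\tau$ elements and avoids $\mathrm{Sync}$, then $T[u..v+2\tau)$ has a period at most $\tau/3$.

Indeed, each window $T[i..i+3\tau-1)$ with $u\le i\le v-\tau+1$ has such a period. Consecutive windows overlap in $3\tau-2$ letters, so by the Fine–Wilf theorem they have the same shortest period. Their union therefore has this period too.

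## 3. Shallow trees and short patterns

Consider a rooted tree with at most $N$ nodes designated as *terminals*, including all leaves. A *chain* is a maximal downward path in which every node except the last is a non-terminal with exactly one child.

The chains partition the nodes. Each ends at a terminal or a branching node, so there are at most $2N$ chains. All nodes of a chain have the same terminals in their subtrees. In a trie, the terminals are the nodes where the stored strings end.

The next lemma is the constant-time search of [2] in the form we need.

**Lemma 4.** Let such a tree have depth less than $D$, where $2\le D\le n^{O(1)}$. Suppose its nodes have distinct $O(\lambda)$-bit keys and each chain has a label of $v=O(\lambda)$ bits. For every constant integer $c\ge1$, there is a structure of $O(ND^{1/c}(v+\log D)+\lambda)$ bits with the following property. Given the depth of a node $x$, it returns the label of the chain of $x$ in $O(1)$ time, asking for the keys of $O(1)$ ancestors of $x$ specified by depth.

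*Proof.* Let $\beta=\lceil D^{1/c}\rceil$. Consider a chain occupying depths $[top,bot]$. Its *record* consists of $bot$ and its label. For each $0\le i<c$, select the nodes of the chain whose depth is divisible by $\beta^i$ and less than $top+\beta^{i+1}$. This selects at most $c\beta$ nodes per chain. A retrieval table maps the key of each selected node to the record of its chain.

Let $x$ have depth $d$, and put $d_i=\beta^i\lfloor d/\beta^i\rfloor$. Then $d_c=0$ and $d_0=d$. We find the record of the ancestor at depth $d_i$ for $i=c,c-1,\dots,0$. The root is selected, so we can start.

Suppose we know the record at depth $d_{i+1}$, with bottom depth $bot$. If $d_i\le bot$, the record at depth $d_i$ is the same. Otherwise the ancestor at depth $d_i$ lies on a chain whose top depth $top'$ satisfies
$$top'>bot\ge d_{i+1}>d_i-\beta^{i+1}.$$
That ancestor is therefore selected, and one lookup gives its record. ∎

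Let $L_0$ be the smallest power of two that is at least $\lambda^8$.

**Lemma 5.** With $O(n\lambda^\epsilon)$ bits, we can compute $\mathrm{range}(P)$ in $O(1)$ time from an oracle for any substring $P$ of $T$ with $|P|<L_0$.

*Proof.* Write each letter in binary using $b$ bits. Take the binary trie of the encodings of the suffixes of $T$, each truncated to $L_0$ letters. It has at most $n$ terminals and depth less than $D=bL_0+1=O(\lambda^9)$.

The key of a node consists of its depth, the name of the string formed by its complete letters, and its remaining bits. These keys are distinct. The oracle gives the key of any ancestor of the node of $P$ in constant time.

For a node $x$, let $I(x)$ be the interval of ranks of the suffixes whose encodings start with $x$. This interval is constant along each chain. Call $x$ *large* if $|I(x)|\ge D\lambda$, and *small* otherwise. The root is large.

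Nodes of equal depth have disjoint intervals, so there are at most $n/\lambda$ large nodes. Store $I(x)$ in a retrieval table for every large node and every child of a large node. This takes $O(n)$ bits.

A chain of large nodes is labelled "large". For a chain of small nodes, let $y$ be the highest small ancestor of its nodes, possibly its own top node. Its label contains the depth of $y$ and the endpoints of its interval relative to $\min I(y)$. Since $|I(y)|<D\lambda$, the label has $O(\log\lambda)$ bits.

Apply Lemma 4 with a constant $c>9/\epsilon$. The space is $O(n\lambda^{9/c}\log\lambda)=O(n\lambda^\epsilon)$ bits.

A query obtains the label for $P$. If it is "large", the interval is in the table. Otherwise $y$ is a child of a large node, so we look up $I(y)$ and apply the stored offsets. ∎

## 4. Long patterns

Let $\mathcal L$ consist of the terms of the sequence
$$L_0,\ \tfrac32L_0,\ 2L_0,\ 3L_0,\ 4L_0,\ 6L_0,\ \dots$$
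that are at most $n$. It has $O(\lambda)$ elements. For $L_0\le m\le n$, the largest $L\in\mathcal L$ with $L\le m$ satisfies $m<\frac32L$. It can be computed in constant time from the two leading bits of $m$.

Put $\mu=\lambda^2$. For each $L\in\mathcal L$, put $\tau=\lfloor\sqrt L\rfloor$ and fix a synchronizing set $\mathrm{Sync}_L$ with this parameter. We have
$$\mu\le\tau\le L/8. \tag{1}$$

For a substring $W$ of $T$, call an offset $j\in[0,|W|-2\tau]$ *$L$-marked* if $s+j\in\mathrm{Sync}_L$ for an occurrence $s$ of $W$. By consistency, this then holds for every occurrence of $W$.

### 4.1 Finding a marked offset

**Lemma 6.** There is a structure of $O(n\lambda^\epsilon)$ bits with the following property. Given an oracle for a substring $W$ of $T$ of length $L\in\mathcal L$, in $O(1)$ time it either returns an $L$-marked offset of $W$, or correctly reports that no offset in $[\mu,L-\mu-2\tau]$ is $L$-marked.

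*Proof.* Form a tree whose root is the empty string. Its nodes at depth $j\ge1$ are the distinct substrings of $T$ whose length is the $j$-th element of $\mathcal L$. The parent of a node is its prefix of the preceding length. The keys are the names, and the terminals are the leaves.

The depth is $O(\lambda)$. No leaf is a prefix of another, so different leaves occur at different positions. Hence there are at most $n$ leaves.

For each chain, choose an occurrence $s$ of its last node. This is also an occurrence of every other node of the chain. Label the chain with $(-s)\bmod\mu$, which takes $O(\log\lambda)$ bits. Lemma 4, with $c>1/\epsilon$, stores these labels in $O(n\lambda^\epsilon)$ bits.

For each $L\in\mathcal L$ we also build a retrieval table. Its keys are the names of the fragments $T[t..t+L-\mu)$ with $t$ divisible by $\mu$. The value is an $L$-marked offset of that string, or "none" if it has none. Together these tables take
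$$O(\lambda)\cdot O(n/\mu)\cdot O(\lambda)=O(n)\ \text{bits}.$$

Given $W$, obtain its label $\delta$. The string $W'=W[\delta..\delta+L-\mu)$ occurs at a position divisible by $\mu$, so its name is a key of the table for $L$.

If the table gives an offset $j$, return $\delta+j$. Otherwise $W$ has no marked offset in $[\delta,\delta+L-\mu-2\tau]$. This interval contains $[\mu,L-\mu-2\tau]$. ∎

### 4.2 Anchoring the extreme occurrences

Call an occurrence $s$ of $P$ *extreme* if $T[s..n)$ is the smallest or the largest suffix starting with $P$. The ranks of the extreme occurrences are the endpoints of $\mathrm{range}(P)$.

A *gap* is a maximal interval of $[0,n-2\tau]$ that avoids $\mathrm{Sync}_L$. It is *long* if it has at least $L/2$ elements. Let $A_L$ consist of $\mathrm{Sync}_L$ and all positions in $[0,n]$ within distance $3\tau$ of an endpoint of a long gap. There are at most $2n/L$ long gaps, so
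$$|A_L|=O(n/\tau+n\tau/L)=O(n/\sqrt L). \tag{2}$$

**Lemma 7.** Let $P$ be a substring of $T$ of length $m$, where $L\le m<\frac32L$ and $L\in\mathcal L$. Using Lemma 6, we can compute in $O(1)$ time at most two offsets in $[0,m]$ such that each extreme occurrence $s$ of $P$ satisfies $s+a\in A_L$ for one of these offsets $a$.

*Proof.* Apply Lemma 6 to the prefix and the suffix of $P$ of length $L$. If either call finds a marked offset, return the corresponding offset $a$ in $P$. Then $s+a\in\mathrm{Sync}_L$ for every occurrence $s$.

Otherwise return $0$ and $m$. In this case $P$ has no marked offset in
$$[\mu,\ L-\mu-2\tau]\ \cup\ [m-L+\mu,\ m-\mu-2\tau].$$
By (1) and $m-L<L/2$, these intervals overlap. Their union is $[\mu,m-\mu-2\tau]$, which has at least $L/2$ elements.

Let $s$ be an occurrence with $s\notin A_L$ and $s+m\notin A_L$. We show that it is not extreme.

The interval $[s+\mu,\ s+m-\mu-2\tau]$ lies in a long gap $[u,v]$. Thus $s\ge u-\tau$ and $s+m\le v+3\tau$. Since neither $s$ nor $s+m$ belongs to $A_L$, it follows that
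$$s>u+3\tau\qquad\text{and}\qquad s+m<v-3\tau.$$

By the Fact, $T[u..v+2\tau)$ has a period $p\le\tau/3$. Therefore $P$ also occurs at $s-p$ and $s+p$. With $U=T[s-p..s)=T[s..s+p)$, we have
$$T[s-p..n)=U\,T[s..n),\qquad T[s..n)=U\,T[s+p..n).$$
So $T[s-p..n)<T[s..n)$ if and only if $T[s..n)<T[s+p..n)$. The suffix at $s$ lies strictly between two other suffixes that start with $P$. ∎

### 4.3 Searching on both sides of an anchor

**Lemma 8.** Let $A\subseteq[0,n]$ and $2\le H\le 2n$. There is a structure of $O(|A|\lambda^2H^{1/4}+\lambda)$ bits with the following property. Given an oracle for $P$ with $|P|<H$ and an offset $a\in[0,|P|]$, it returns $O(1)$ candidate positions in $O(1)$ time. If $P$ has occurrences $s$ with $s+a\in A$, the candidates include the two among them with the smallest and the largest suffix $T[s..n)$.

*Proof.* Write $P=XY$ with $|X|=a$. We seek the positions $t\in A$ that are preceded by $X$ and followed by $Y$. For these positions, the suffixes at $t-a$ are in the same order as the suffixes at $t$.

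The *left context* of $t$ is the text before $t$, read backwards. The *right context* is $T[t..n)$. Truncate both to at most $H-1$ letters. Let $\beta=\lceil H^{1/8}\rceil$.

*The left side.* Build the trie of the left contexts of $A$. The key of a node is the name of the substring that it spells backwards. Its weight is the number of positions in $A$ whose contexts reach it.

Decompose the trie into heavy paths [24] by continuing from each internal node to a child of maximum weight. Entering any other child at least halves the weight, so each context meets $O(\lambda)$ paths. Each chain lies on a single heavy path. Label the chain with that path and apply Lemma 4 with $c=8$.

For a path $\pi$, let $A_\pi$ be the set of positions whose left contexts meet $\pi$. For $t\in A_\pi$, let $e_\pi(t)$ be the depth of the last node of $\pi$ on that context. If the reverse of $X$ is a node of $\pi$, the positions of $A$ preceded by $X$ are exactly
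$$\{t\in A_\pi: e_\pi(t)\ge a\}. \tag{3}$$

*Canonical sets.* For $0\le i<8$ and a multiple $d$ of $\beta^i$ with $0\le d<\beta^8$, define $J(i,d)=[d,d')$. Here $d'$ is the smallest multiple of $\beta^{i+1}$ greater than $d$. Each integer lies in at most $8\beta$ of these intervals.

The interval $[a,\beta^8)$ is a union of at most eight of them. To find these, start with $J(0,a)$ and continue from its right endpoint with the next value of $i$, until reaching $\beta^8$.

Define the *canonical sets*
$$A_{\pi,i,d}=\{t\in A_\pi: e_\pi(t)\in J(i,d)\}.$$
Their total size is $O(|A|\lambda\beta)$, and (3) is a union of at most eight of them. A retrieval table maps $(\pi,i,d)$ to the structure for each nonempty canonical set.

*The right side.* For each nonempty canonical set, build the trie of its right contexts, with names as keys. Label each chain with two positions: among those whose contexts reach the chain, the ones with the smallest and the largest suffix $T[t..n)$. Apply Lemma 4 with $c=8$.

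This costs $O(\beta\lambda)$ bits per element. The total is $O(|A|\lambda^2\beta^2)=O(|A|\lambda^2H^{1/4})$ bits.

*Query.* Search for the reverse of $X$ to obtain $\pi$. Search for $Y$ in each of the at most eight canonical sets that make up (3). For each position $t$ in a returned label, output $t-a$.

Suppose that an occurrence of the required kind exists. Then the reverse of $X$ is a node, so $\pi$ is correct. Let $t$ be the position with the smallest suffix among those in $A$ preceded by $X$ and followed by $Y$. It belongs to one of the searched sets. In the trie of that set $Y$ is a node, so the returned label is correct and contains $t$. The same argument applies to the largest suffix. Searches for strings absent from a trie can only add further candidates. ∎

### 4.4 Proof of Theorem 1

Store the structures of Lemmas 5 and 6. For each $L\in\mathcal L$, store the structure of Lemma 8 with $A=A_L$ and $H=2L$.

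*Space.* By (2), the structures from Lemma 8 take
$$\sum_{L\in\mathcal L}O\!\left(\frac{n\lambda^2}{L^{1/4}}+\lambda\right)=O\!\left(\frac{n\lambda^2}{L_0^{1/4}}+\lambda^2\right)=O(n)$$
bits. The total is therefore $O(n\lambda^\epsilon)$ bits.

*Query.* If $m>n$, reject. If $m<L_0$, use Lemma 5. Otherwise choose $L\in\mathcal L$ with $L\le m<\frac32L$, and run Lemma 8 for each offset supplied by Lemma 7. Keep a candidate $s$ if $0\le s\le n-m$ and $h(T[s..s+m))=h(P)$. Return the minimum and maximum of $\mathrm{ISA}[s]$ over the kept candidates, or reject if there are none.

*Correctness.* Suppose that $P$ occurs. Since $h$ is injective on substrings of $T$, every kept candidate is an occurrence. By Lemma 7, each extreme occurrence $s$ has $s+a\in A_L$ for a tried offset $a$. It is also smallest or largest among the occurrences with that property, so Lemma 8 returns it. Hence the answer is $\mathrm{range}(P)$.

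*Construction.* Build suffix arrays and constant-time longest common extension structures for $T$ and its reverse in $O(n)$ time. Tries are handled in compacted form, and only the nodes stored in tables are enumerated.

- The compacted trie of Lemma 5 comes from the suffix and LCP arrays in $O(n)$ time. It contributes $O(n\lambda^\epsilon)$ table entries.
- For each of the $O(\lambda)$ lengths $L$, it takes $O(n)$ time to compute the corresponding level of the tree in Lemma 6, the sets $\mathrm{Sync}_L$ and $A_L$, and the entries of the offset table.
- The structures of Lemma 8 have $O(n/\lambda)$ elements and table entries in total. We sort their contexts using constant-time comparisons and build them in $O(n)$ expected time.

The total expected time is $O(n\log n)$. ∎

## 5. Proof of Theorem 2

**A naming.** Let $\varphi(W)$ be the value of $W$, read as a number in base $2^b$, modulo a prime $q$ [16]. Call $q$ *good* if $\varphi$ separates all distinct substrings of $T$ that have the same power-of-two length.

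There are $O(n^2\lambda)$ such pairs, and the difference of the two numbers in a pair has at most $nb$ prime factors. So a random prime in $[n^4,2n^4]$ is good with probability $1-o(1)$.

Following the idea of [5], we verify goodness. For each power of two, radix sort the windows of that length by fingerprint, and compare neighbours with equal fingerprints by a longest common extension query. A good prime is thus found in $O(n\log n)$ expected time.

For nonempty $W$, let $\ell$ be the largest power of two at most $|W|$, and define
$$h(W)=\bigl(|W|,\ \varphi(W[0..\ell)),\ \varphi(W[|W|-\ell..|W|))\bigr).$$
Give the empty string its own name. For a good prime, $h$ is a naming.

Store the packed text, the fingerprints of the prefixes whose lengths are multiples of $\lceil\lambda/b\rceil$, and two tables of $O(\sqrt n)$ powers from which any $2^{bi}\bmod q$ with $i\le n$ is obtained by one multiplication. This takes $O(n\log\sigma)$ bits. The identity
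$$\varphi(UV)\equiv\varphi(U)\,2^{b|V|}+\varphi(V)\pmod q \tag{4}$$
gives the fingerprint, and hence the name, of any fragment of $T$ in constant time.

We also store $\mathrm{SA}$, $\mathrm{ISA}$, the index of Theorem 1, and one occurrence of each letter of $T$. The total is $O(n)$ words.

**(a)** Reject if the total length exceeds $n$. Otherwise (4) implements an oracle for the concatenation in $O(k)$ time per call. Run Theorem 1 and let $s$ be the suffix array entry at the left end of the returned range.

Compare the name of each input fragment with the name of the corresponding fragment of the proposed occurrence at $s$. Both strings are substrings of $T$, so each test is exact. If all tests succeed, the pattern occurs and the range is correct. If a test fails or the output is invalid, the pattern does not occur.

**(b)** A name of a fragment of $P$ can be computed by two scans, using Horner's rule and $O(1)$ words of memory. The $O(1)$ oracle calls therefore cost $O(1+m/B)$ I/Os. The rest of the search makes $O(1)$ memory accesses.

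Verify one proposed occurrence by scanning it against $P$. The length of the range is then the number of occurrences, and a scan of that part of $\mathrm{SA}$ reports them. No step depends on $B$.

**(c)** Write the pattern as $P_0*P_1*\cdots*P_k$. Locate each $P_i$ as in (b), in $O(m+1)$ total time. If one of them is absent, stop.

For $i=0,\dots,k$, maintain the distinct substrings of $T$ that match $P_0*\cdots*P_i$. There are at most $\sigma^i$ of them, each represented by a fragment. Extend each one by every letter of $T$ followed by $P_{i+1}$, using (a). This takes $O(\sum_{i\le k}\sigma^i)=O(\sigma^k)$ time. The final ranges are disjoint, and we report their entries.

**Constant alphabets.** Only $\mathrm{SA}$ and $\mathrm{ISA}$ exceed $O(n\log^\epsilon n)$ bits. Kempa and Kociumaka [18] support $\mathrm{ISA}$ queries in $O(1)$ time and $O(n\log\sigma)$ bits. Rao [23] supports $\mathrm{SA}$ queries on a binary text in $O(1)$ time and $O(n\log^\epsilon n)$ bits.

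To apply results for binary texts, encode a letter with bits $c_1\cdots c_b$ as $110c_10c_20\cdots c_b0$. The suffixes starting with $11$ are exactly those aligned with letters. They occupy the last $n$ ranks, in their original order. ∎

### Longest matches are harder

The linear-space solution of [4] answers a stronger query, the *unrooted LCP query*. Given fragments $x,y$, it finds the longest prefix of $xy$ that occurs in $T$, together with an occurrence. A simple reduction shows that this approach cannot reach constant time.

**Proposition 9.** A deterministic structure for unrooted LCP queries with $n\log^{O(1)}n$ cells of $O(\log n)$ bits needs $\Omega(\log\log n)$ probes in the worst case.

*Proof.* Predecessor search among $N$ keys of $2\log N$ bits, in $N\log^{O(1)}N$ such cells, needs $\Omega(\log\log N)$ probes [21]. Let $T$ contain $\#K$ for every key $K$, and every binary string of length $\log N$, separated by a further letter. Then $n=O(N\log N)$.

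Split a query key into halves $y_1,y_2$. Ask the query $(\#,y_1)$. If it matches completely, ask $(\#y_1,y_2)$. This finds where the query key leaves the binary trie of the keys, which determines its predecessor. A hash table on the $O(N\log N)$ trie nodes stores the answers. ∎

## 6. Dynamic relative compression

As in [4], every letter of $S$ is assumed to occur in $R$. We use two results stated there.

- **Dynamic partial sums** [4, Theorem 2]. A sequence of $s$ nonnegative word-sized integers can be maintained in $O(s)$ space and $O(\log s/\log\log s)$ time per operation. The operations are prefix sum, search, changing an entry by $\pm1$, merging adjacent entries, and dividing an entry in two. Entries may carry pointers.
- **Unrooted LCP queries** ([6]; see [4, Section 4]). These can be answered on $R$ in $O(r)$ space and $O(\log\log r)$ time.

### Proof of Theorem 3(a)

Section 2 of [4] maintains a cover of size at most $2z$ in $O(z)$ words, in addition to $R$ and a substring concatenation structure for $R$. Each operation uses $O(1)$ partial sums operations and $O(1)$ concatenation queries. Use Theorem 2(a) for the latter. ∎

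### Proof of Theorem 3(b)

Write $\mathrm{opt}(X)$ for the minimum size of a cover of $X$. We use three observations.

1. If $X$ is a substring of $Y$, then $\mathrm{opt}(X)\le\mathrm{opt}(Y)$, by restricting a cover. In particular, repeatedly taking the longest prefix that occurs in $R$ gives an optimal cover.
2. Consecutive blocks of an optimal cover form an optimal cover of the string they spell.
3. A cover with $t$ blocks can be made optimal in $O(t\log\log r)$ time.

For the third, simulate the greedy rule. Keep the unfinished output block $x$, and let $y$ be the next input block. Find the longest prefix $y'$ of $y$ such that $xy'$ occurs in $R$. If $y'=y$, continue with $xy$. Otherwise output $xy'$ and continue with the rest of $y$, which is a fragment of $R$. Each input block costs one unrooted LCP query.

Let $k=\lceil1/\gamma\rceil+1$. Partition $S$ into *chunks*, and store an optimal cover of each chunk. Every chunk has at most $4k$ blocks. Every chunk has at least $k$ blocks unless it is the only chunk. Initially, we cut an optimal cover of $S$ into such chunks.

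*Approximation.* Suppose there are $g$ chunks and $C$ blocks in total. If $g=1$, then $C=z$. Otherwise $g\le C/k$. Cutting an optimal cover of $S$ at the chunk boundaries shows that $C\le z+g-1$. Therefore
$$C\le\frac{k}{k-1}\,z\le(1+\gamma)z.$$

*Access.* Keep the chunk lengths in the partial sums structure. For a chunk with $t$ blocks, keep their starting offsets in a static search tree made of the constant-time fusion nodes of [22]. This tree takes $O(t)$ space and construction time, and $O(1+\log t/\log w)$ query time. Since $t\le2z$ and $w\ge\log z$, access takes $O(\log z/\log\log z)$ time.

*Edits.* Find the affected chunk and apply the edit to its cover, adding at most two blocks. Make this cover optimal.

If it now has fewer than $k$ blocks and has a neighbour, merge the two chunks and make the result optimal. By observation 1, the result has at least $k$ blocks.

In either case the chunk has at most $5k$ blocks. If it has more than $4k$, split it at the middle block boundary. By observation 2, both halves satisfy the invariant.

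Finally, rebuild the affected search trees. The edit takes $O(k\log\log r)$ time plus $O(1)$ partial sums operations. The space is $O(z+r)$. ∎

### The dependence on $\gamma$

The OMv conjecture [14] can be stated as follows. For no $\delta>0$ can one preprocess a $d\times d$ Boolean matrix $M$ in polynomial time and then compute the Boolean products $Mv$ for $d$ vectors, given one at a time, in $O(d^{3-\delta})$ total time.

**Theorem 10.** Suppose that, for some $\delta>0$ and every $\gamma$, a cover of size at most $(1+\gamma)z$ and its size can be maintained in $\gamma^{-(1-\delta)}(r+|S|)^{o(1)}$ time per replacement, after polynomial preprocessing. Then the OMv conjecture is false. The same follows if an optimal cover and its size can be maintained in $O(|S|^{1/2-\delta})$ time per replacement, after polynomial preprocessing.

*Proof.* Use letters $\mathtt a$, $p_j$, $q_j$ and $x_{i,c}$, where $i,j\in[1,d]$ and $c\in\{0,1\}$. Let $R$ consist of the following pieces, separated by a further letter:

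- $p_j\mathtt a^j$ and $\mathtt a^{d-j}q_j$, for every $j$;
- $\mathtt a^{d-j}x_{i,c}\mathtt a^j$, whenever $c\cdot M[j,i]=0$;
- every letter $x_{i,c}$ on its own.

Then $r=O(d^3)$. For a vector $v$ and a row $j$, define
$$S(j,v)=p_j\,\mathtt a^d\,x_{1,v_1}\,\mathtt a^d\cdots x_{d,v_d}\,\mathtt a^d\,q_j.$$
No block can contain two letters other than $\mathtt a$. So every cover has at least $d+2$ blocks.

We claim that $d+2$ blocks suffice exactly when $(Mv)_j=0$. If $(Mv)_j=0$, cut each run of $\mathtt a$ after $j$ letters.

Conversely, in a cover with $d+2$ blocks, each block contains exactly one letter other than $\mathtt a$. Number the blocks from 0, and let $e_i$ be the number of trailing $\mathtt a$'s in block $i$, for $0\le i\le d$. The first and last blocks force $e_0\le j$ and $e_d\ge j\ge1$.

If $i\ge1$ and $e_i\ge1$, then block $i$ lies in a piece $\mathtt a^{d-j_i}x_{i,v_i}\mathtt a^{j_i}$. It follows that $e_i\le j_i\le e_{i-1}$. Applying this for $i=d,\dots,1$ gives
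$$j\le e_d\le j_d\le e_{d-1}\le\dots\le j_1\le e_0\le j.$$
Thus every $j_i$ equals $j$, and $v_iM[j,i]=0$ for all $i$. This proves the claim.

With $\gamma=1/(d+3)$, the maintained cover has $d+2$ blocks exactly when the optimal cover does. For each vector, we use at most $d$ replacements to install $v$ and two replacements per row to read off $Mv$. The $d$ products therefore need $O(d^2)$ replacements. Since $|S|=\Theta(d^2)$, either assumed update time makes the total $d^{3-\Omega(1)}$. ∎

## 7. Remaining questions

Our construction is randomized and takes $O(n\log n)$ expected time. We do not know whether constant-time concatenation queries are possible after linear-time preprocessing, a question raised in [10]. We also do not know whether a ratio below 2 requires the $\log\log r$ term in Theorem 3(b). Proposition 9 shows only that the query used by our algorithm requires it.

## References

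1. A. Amir, G. M. Landau, M. Lewenstein, D. Sokol. Dynamic text and static pattern matching. *ACM Trans. Algorithms*, 2007.
2. D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. ESA 2010.
3. D. Belazzougui, D. Kosolobov, S. J. Puglisi, R. Raman. Weighted ancestors in suffix trees revisited. CPM 2021.
4. P. Bille, P. H. Cording, I. L. Gørtz, F. R. Skjoldjensen, H. W. Vildhøj, S. Vind. Dynamic relative compression, dynamic partial sums, and substring concatenation. ISAAC 2016; arXiv:1504.07851.
5. P. Bille, I. L. Gørtz, B. Sach, H. W. Vildhøj. Time–space trade-offs for longest common extensions. *J. Discrete Algorithms*, 2014.
6. P. Bille, I. L. Gørtz, H. W. Vildhøj, S. Vind. String indexing for patterns with wildcards. *Theory Comput. Syst.*, 2014.
7. G. S. Brodal, R. Fagerberg. Cache-oblivious string dictionaries. SODA 2006.
8. P. Ferragina, R. Grossi. The String B-tree: a new data structure for string search in external memory and its applications. *J. ACM*, 1999.
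9. M. L. Fredman, M. E. Saks. The cell probe complexity of dynamic data structures. STOC 1989.
10. M. Ganardi, P. Gawrychowski. Pattern matching on grammar-compressed strings in linear time. SODA 2022; arXiv:2111.05016.
11. P. Gawrychowski, M. Lewenstein, P. K. Nicholson. Weighted ancestors in suffix trees. ESA 2014; arXiv:1406.7716.
12. P. Gawrychowski, F. Manea, J. Richardsen. Optimal structure for prefix-substring queries. CPM 2026.
13. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
14. M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
15. J. Kärkkäinen, E. Ukkonen. Lempel–Ziv parsing and sublinear-size index structures for string matching. WSP 1996.
16. R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.*, 1987.
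17. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
18. D. Kempa, T. Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.
19. M. Lewenstein, Y. Nekrich, J. S. Vitter. Space-efficient string indexing for wildcard pattern matching. STACS 2014.
20. G. Loukides, S. P. Pissis. Bidirectional string anchors: a new string sampling mechanism. ESA 2021.
21. M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. STOC 2006.
22. M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014.
23. S. S. Rao. Time-space trade-offs for compressed suffix arrays. *Inf. Process. Lett.*, 2002.
24. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.
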